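\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mb}{\mbox{\rm M\"ob}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hl}{\mathcal H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformly bounded M\"obius intertwiners]{Uniformly bounded representations of the M\"obius group and similarity to homogeneous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator $T$ is homogeneous if it is unitarily equivalent to $\varphi(T)$ for every automorphism $\varphi$ of the unit disc. Given $\varepsilon>0$, we construct a contraction $T$ which is not similar to any homogeneous operator, although $\varphi(T)=\Gamma(\varphi)^{-1}T\Gamma(\varphi)$ for a strongly continuous representation $\Gamma$ of the M\"obius group bounded by $1+\varepsilon$. This strengthens a theorem of Ghara and gives a negative answer to a question of Clark and Misra. In the Cowen--Douglas class $B_n(\D)$ the answer is shown to be positive for every $n$. For $n\geq2$, it becomes negative if the intertwiners are merely uniformly bounded.
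\end{abstract}

\maketitle

\section{Introduction}

Hilbert spaces are complex and separable. We write $\mb$ for the group of maps $\varphi_{\theta,a}(z)=e^{i\theta}\frac{z-a}{1-\bar az}$, $a\in\D$, of the unit disc $\D$.

\begin{definition}
Let $T$ be a bounded operator with $\sigma(T)\subseteq\bar\D$. An invertible operator $X$ is a $\varphi$-intertwiner for $T$ if $X^{-1}TX=\varphi(T)$. We call $T$ weakly homogeneous if it has a $\varphi$-intertwiner for each $\varphi\in\mb$, and homogeneous if these can be chosen unitary.
\end{definition}

An operator similar to a homogeneous one is weakly homogeneous. It is also M\"obius bounded, meaning that $\sup_\varphi\|\varphi(T)\|<\infty$. Bagchi and Misra \cite[Question 10]{BM1} asked if these two conditions are sufficient, and Ghara \cite[Theorem 5.3]{Gh} showed that they are not. Two stronger necessary conditions are discussed in \cite[Section 6]{Gh}, where the following questions are left open. The second is attributed there to Clark and Misra \cite{CM}.

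\begin{question}\label{q1}
Suppose that $T$ has $\varphi$-intertwiners $\Gamma(\varphi)$, $\varphi\in\mb$, with $\sup_\varphi\|\Gamma(\varphi)\|\|\Gamma(\varphi)^{-1}\|<\infty$. Must $T$ be similar to a homogeneous operator?
\end{question}

\begin{question}\label{q2}
Is this so at least when $\Gamma$ is a uniformly bounded homomorphism?
\end{question}

Further weakly homogeneous operators not similar to homogeneous ones were found recently by Ji and Yao \cite{JY}. The analogue of Question \ref{q2} for the compact group $\mathcal U(d)$ has a positive answer, by averaging \cite[Section 2]{GKT}. The group $\mb$, in contrast, has uniformly bounded representations which are not similar to unitary ones \cite{EM,KS}. This does not settle Question \ref{q2}, because intertwiners are determined only up to the commutant of $T$, and every choice of them has to be ruled out.

Our main result, Theorem \ref{main}, answers both questions in the negative.
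\begin{quote}
\emph{For every $\varepsilon>0$ there is a contraction, not similar to any homogeneous operator, whose intertwiners can be chosen to form a strongly continuous representation of $\mb$ bounded by $1+\varepsilon$.}
\end{quote}
Thus both properties in Ghara's theorem are strengthened, and neither constant can be improved. A contraction has $\sup_\varphi\|\varphi(T)\|=1$, which is the least possible value, and a representation bounded by $1$ is unitary.

Recall from \cite{CD} that $T\in B_n(\D)$ if $T-w$ is onto with $n$-dimensional kernel for each $w\in\D$, and these kernels span a dense subspace. The kernels then form a holomorphic vector bundle, and $\bigcup_m\ker T^m$ is dense. The adjoints of Ghara's examples lie in $B_1(\D)$. Ours must lie outside these classes: by Theorem \ref{cd}, Question \ref{q2} has a positive answer in every $B_n(\D)$, with no continuity assumed. By Theorem \ref{log}, Question \ref{q1} has a negative answer in $B_n(\D)$ for every $n\ge2$.

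We shall use the coordinate $\zeta=x+iy=i\frac{1+z}{1-z}$ on $\D$ along with $z$. It identifies $\D$ with the upper half plane and $\mb$ with $PSL_2(\R)$. The function $y$ is invariant under $z\mapsto\bar z$, and $2y|dz/d\zeta|=1-|z|^2$. The universal cover of $\mb$ is denoted by $G$.

Section 2 treats the Cowen--Douglas class and is independent of the rest. In Section 3 we estimate holomorphic multipliers near the bottom of the spectrum of the hyperbolic Laplacian. The examples are built in Section 4, and the main theorem is proved in Section 5.

\section{Bounded intertwiners in the class $B_n(\D)$}

If $T\in B_n(\D)$, a $\varphi$-intertwiner $X$ maps $\ker(T-w)$ onto $\ker(T-\varphi(w))$. So $X$ determines $\varphi=\varphi_X$, and $\varphi_{XY}=\varphi_X\circ\varphi_Y$. We call a group of intertwiners \emph{full} if $X\mapsto\varphi_X$ maps it onto $\mb$. The first lemma disposes of continuity.

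\begin{lemma}\label{cont}
If $T\in B_n(\D)$ has a bounded full group $\mathcal G$ of intertwiners, then $G$ has a strongly continuous uniformly bounded representation $\Gamma$ with $\Gamma(g)^{-1}T\Gamma(g)=g(T)$.
\end{lemma}

\begin{proof}
Let $X_j$ be a bounded sequence of intertwiners with $\varphi_{X_j}$ convergent in $\mb$. For $v\in\ker(T-w)$, the vectors $X_jv$ lie in a compact subset of the bundle of kernels. A diagonal argument gives a strongly convergent subsequence of $X_j$. This applies also to $X_j^{-1}$ if that sequence is bounded. Hence the closure $\mathcal L$ of $\{(\varphi_X,X):X\in\mathcal G\}$, with the strong topology in the second variable, is a topological group whose projection onto $\mb$ is proper. So $\mathcal L$ is locally compact, and the kernel $\mathcal C$ of the projection is compact.

Let $X\in\mathcal C$. Its restriction to each $\ker(T-w)$ has bounded positive and negative powers, so it is diagonalizable with unimodular eigenvalues. The trace of this restriction is holomorphic in $w$. If $X=I$ on $\ker T$, the trace equals $n$ everywhere by the maximum principle, and hence $X=I$. Therefore $\mathcal C$ embeds in $GL(\ker T)$ and is a Lie group.

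An extension of a Lie group by a Lie group is a Lie group \cite{Iw}, so $\mathcal L$ is one. By Levi's theorem the induced map of its Lie algebra onto $\mathfrak{sl}_2(\R)$ splits. A splitting integrates to the required homomorphism $G\to\mathcal L$.
\end{proof}

Let $\mathsf h,\mathsf e,\mathsf f$ be the usual basis of $\mathfrak{sl}_2(\R)$. Put $\mathsf k=\mathsf e-\mathsf f$ and $\mathsf x_\pm=\mathsf h\pm i(\mathsf e+\mathsf f)$, so that
\[
[\mathsf k,\mathsf x_\pm]=\pm2i\,\mathsf x_\pm,\qquad[\mathsf x_+,\mathsf x_-]=-4i\,\mathsf k.
\]
The element $\exp\theta\mathsf k$ acts by $z\mapsto e^{2i\theta}z$. The elements $p_\zeta=\exp(x\mathsf e)\exp(\frac12(\log y)\mathsf h)$ form the affine group $P\subset G$, and $G=P\exp\R\mathsf k$.

In a representation $\Gamma$ of $G$, a vector $v$ has weight $\lambda$ if $\Gamma(\exp\theta\mathsf k)v=e^{i\lambda\theta}v$. It is a lowest weight vector if, in addition, it is non-zero and smooth and $\mathsf x_-v=0$. In that case
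\begin{equation}\label{ladder}
\mathsf x_-\mathsf x_+^{m+1}v=-4(m+1)(\lambda+m)\,\mathsf x_+^mv,\qquad m\geq0.
\end{equation}
The next lemma is an abstract relative of the uniqueness theorem for conformally invariant Hilbert spaces of scalar holomorphic functions in \cite{AM}.

\begin{lemma}\label{lowest}
Let $\Gamma$ be a strongly continuous uniformly bounded representation of $G$ such that $\Gamma|_P$ is unitary and fixes no non-zero vector. Let $v$ be a lowest weight vector of weight $\lambda$, and let $\hl_v$ be the closed span of its orbit. Then $\lambda>0$, the representation on $\hl_v$ is unitary and irreducible under $P$, and $\{\mathsf x_+^mv\}_{m\ge0}$ is an orthogonal basis of $\hl_v$.
\end{lemma}

\begin{proof}
Assume $\|v\|=1$. Since $\Gamma$ is bounded, $\lambda$ is real. Put $k_\zeta=y^{-\lambda/2}\Gamma(p_\zeta)v$. We have $y\partial_x\Gamma(p_\zeta)v=\Gamma(p_\zeta)\mathsf ev$ and $2y\partial_y\Gamma(p_\zeta)v=\Gamma(p_\zeta)\mathsf hv$. The equation $\mathsf x_-v=0$ reads $\mathsf hv=2i\mathsf ev+\lambda v$, so $k_\zeta$ is holomorphic in $\zeta$. Polarizing $\|k_\zeta\|^2=y^{-\lambda}$ gives
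\[
\langle k_\zeta,k_\eta\rangle=\big((\zeta-\bar\eta)/2i\big)^{-\lambda}.
\]
As $\log\|k_\zeta\|$ is subharmonic, $\lambda\ge0$. If $\lambda=0$, then $k_\zeta$ is constant and $P$ fixes $v$. Thus $\lambda>0$.

Since $G=P\exp\R\mathsf k$, the vectors $k_\zeta$ span $\hl_v$, and $\|\Gamma(g)k_\zeta\|=\|k_\zeta\|$. Polarizing again, $\Gamma(g)$ is unitary on $\hl_v$. A multiple of the map $k_\zeta\mapsto e^{i\zeta\xi}$ extends to a unitary from $\hl_v$ onto $L^2(\R_+,\xi^{\lambda-1}d\xi)$. There $p_\zeta$ acts by $f\mapsto y^{\lambda/2}e^{ix\xi}f(y\xi)$, and this representation of $P$ is irreducible. Finally, the Taylor coefficients of $k_\zeta$ at $i$ lie in the span of the $\mathsf x_+^mv$. These vectors have distinct weights and are non-zero by \eqref{ladder}.
\end{proof}

\begin{theorem}\label{cd}
An operator $T\in B_n(\D)$ with $\sigma(T)=\bar\D$ is similar to a homogeneous operator if and only if it has a bounded full group of intertwiners.
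\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, let $\Gamma$ be the representation from Lemma \ref{cont}, acting on $\hl$. Since $P$ is amenable, we may pass to an equivalent inner product in which $\Gamma|_P$ is unitary.

Suppose that $P$ fixes $v$. Then $\langle p(T)v,v\rangle=\langle Tv,v\rangle$ for $p\in P$. Given $|\alpha|=1$, choose $p_j\in P$ with $p_j(0)\to\alpha$. The operators $p_j(T)$ are uniformly bounded and converge to $\alpha I$ on eigenvectors, hence strongly. So $\alpha\|v\|^2=\langle Tv,v\rangle$ for all $\alpha$, and $v=0$. Thus Lemma \ref{lowest} applies.

The bounded group $\Gamma(\exp\theta\mathsf k)$ is similar to a unitary group and preserves each $\ker T^m$. Moreover, $T^m$ maps $\ker T^{m+1}/\ker T^m$ bijectively onto $\ker T$ and lowers weights by $2m$. Hence $\hl$ has a Riesz basis of weight vectors, with weights $\nu_j+2m$, $1\le j\le n$, $m\ge0$. The projection onto a weight space has the form $\int f(\theta)\Gamma(\exp\theta\mathsf k)\,d\theta$ with $f$ a Schwartz function, so it preserves smooth vectors. As weight spaces are finite dimensional, all weight vectors are smooth.

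Let $v_1,\dots,v_l$ be lowest weight vectors for which the algebraic sum $\hl'=\sum\hl_{v_j}$ is direct. An interval $[a,a+2)$ contains at most $n$ weights of $\hl$, counted with multiplicity. For large $a$ it contains a weight of each $\hl_{v_j}$. So $l\le n$, and we may take $l$ maximal.

The summation map $\Sigma:\bigoplus\hl_{v_j}\to\hl$ is injective. The operator $\Sigma^*\Sigma$ lies in the commutant of $P$, which is finite dimensional by Schur's lemma. Hence it is invertible, and $\hl'$ is closed. By maximality and irreducibility, $\hl'$ contains every lowest weight vector.

Suppose that $\hl'\ne\hl$, and take a weight vector $u\notin\hl'$ of least weight. Then $\mathsf x_-u\in\hl'$. By Lemma \ref{lowest} and \eqref{ladder}, $\mathsf x_-u=\mathsf x_-u'$ for some $u'\in\hl'$ with the same weight as $u$. So $u-u'$ is a lowest weight vector outside $\hl'$, a contradiction. Therefore $\Sigma$ is invertible, $\Sigma^{-1}\Gamma\Sigma$ is unitary, and $\Sigma^{-1}T\Sigma$ is homogeneous.
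\end{proof}

\subsection{A bounded family of intertwiners is not enough}
Let $N$ be the nilpotent Jordan block of size $n\ge2$, and let $\delta>0$. Let $M$ be multiplication by $z$ on the space of holomorphic $f:\D\to\C^n$ with
\[
\|f\|^2=\int_\D\big|(1-|z|^2)^{\delta N}f(z)\big|^2\,dm(z)<\infty,
\]
where $m$ is area measure. Logarithmic extensions of rank $n\ge2$ which are weakly homogeneous but not similar to homogeneous operators already occur in \cite[Theorem 4.19]{JY}. The point here is the uniform bound.

\begin{theorem}\label{log}
The operator $M$ is a subnormal contraction with $M^*\in B_n(\D)$. For each $\varphi\in\mb$, both $M$ and $M^*$ have a $\varphi$-intertwiner $X$ with $\|X^{\pm1}\|\le e^{\pi\delta}$. Neither is similar to a homogeneous operator.
\end{theorem}

\begin{proof}
Clearly $M$ is a subnormal contraction. The matrix weight is continuous, invertible and integrable. So constants belong to the space, point evaluations are bounded, and $\ran(M-w)=\{f:f(w)=0\}$ for $w\in\D$. This gives $M^*\in B_n(\D)$.

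For $\varphi=\varphi_{\theta,a}$ put $q=\log(1-|a|^2)-2\log(1-\bar az)$. Then $\operatorname{Re}q=\log|\varphi'|$ and $|\operatorname{Im}q|<\pi$, and
\[
(1-|z|^2)^{\delta N}e^{\delta qN}=e^{i\delta(\operatorname{Im}q)N}(1-|\varphi|^2)^{\delta N}.
\]
Hence $W_\varphi f=\varphi'e^{\delta qN}(f\circ\varphi)$ satisfies $\|W_\varphi^{\pm1}\|\le e^{\pi\delta}$ and $W_\varphi MW_\varphi^{-1}=\varphi(M)$. Taking adjoints gives the intertwiners for $M^*$.

An operator commuting with $M$ is multiplication by a holomorphic matrix function $\Phi=\sum\Phi_kz^k$, and $\|\Phi(0)\|$ is at most a constant times its norm. Averaging over rotations and dividing by $z^k$ shows that each $\Phi_k$ is a multiplier. Conjugating $\Phi_k$ by $W_\varphi$ and evaluating at $0$, we see that the polynomial $e^{tN}\Phi_ke^{-tN}$ is bounded for $t\le0$. So it is constant, and every $\Phi(z)$ commutes with $N$. It follows that $0$ and $I$ are the only idempotents commuting with $M$. But by a theorem of Kor\'anyi and Misra \cite{KM}, each homogeneous operator in $B_n(\D)$ is similar to a direct sum of $n$ operators in $B_1(\D)$.
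\end{proof}

\section{Holomorphic multipliers and the hyperbolic Laplacian}

From now on $L^2=L^2(\D,\mu)$, where $d\mu=y^{-2}dx\,dy$, and $\|\cdot\|$ is its norm. The formula $\rho(\varphi)u=u\circ\varphi^{-1}$ defines a unitary representation of $\mb$ on $L^2$. We identify a function with the operator of multiplication by it. Operators on $L^2$ act coordinatewise on $\C^d$-valued functions.

For $u=y^{1/2}v\in C_c^\infty$, the classical ground state substitution gives
\begin{equation}\label{form}
\iint|\nabla u|^2\,dx\,dy-\tfrac14\|u\|^2=\iint y|\nabla v|^2\,dx\,dy,\qquad\|u\|^2=\iint\frac{|v|^2}y\,dx\,dy.
\end{equation}
Let $A=(-\Delta-\frac14)^{1/2}$, where $\Delta$ is the hyperbolic Laplacian. Then $C_c^\infty$ is a core for $A$, and $\|Au\|^2$ is the first quantity in \eqref{form}. The operator $A$ commutes with $\rho$ and with complex conjugation. Taking $v=a(x)b(R^{-1}\log y)$ with $a\in C_c^\infty(\R)$, $b\in C_c^\infty(-2,-1)$ and $R\to\infty$ shows that $0\in\sigma(A)$.

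Define a self-adjoint operator $D$ by $(e^{itD}u)(x,y)=e^{-t/2}u(x,e^ty)$. This group translates $v$ in the variable $\log y$, so $D$ has no eigenvalues. Also $Du=-iy^{3/2}\partial_yv$. Therefore $\dom A\subseteq\dom D$, and
\begin{equation}\label{D}
\|Du\|\le\|Au\|,\qquad y^{-i\tau}Dy^{i\tau}=D+\tau\quad(\tau\in\R).
\end{equation}
In particular $\ker A=0$.

The following inequality of Carleson type is the key estimate. It shows that a bounded holomorphic function keeps $\|Au\|$ small if it was small to begin with.

\begin{lemma}\label{key}
Let $F:\D\to M_d(\C)$ be holomorphic with $\|F\|_\infty\le1$, and let $F'=dF/d\zeta$. For $\C^d$-valued $u\in\dom A$ we have $Fu\in\dom A$, and
\[
\|yF'u\|^2\le\|u\|\|Au\|,\qquad\|AFu\|\le\|Au\|+\big(2\|u\|\|Au\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
It suffices to take $u=y^{1/2}v\in C_c^\infty$. By \eqref{form} and the Cauchy--Schwarz inequality,
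\[
I:=\iint|v||\nabla v|\,dx\,dy\le\|u\|\|Au\|.
\]
Write $\partial=\partial/\partial\zeta$. Then $|\partial v|+|\bar\partial v|\le|\nabla v|$, and $y\|F'\|\le\frac12$ by the Schwarz--Pick lemma. With $\beta=\langle Fv,F'v\rangle_{\C^d}$ we have
\begin{align*}
\bar\partial|Fv|^2&=\beta+\langle F\bar\partial v,Fv\rangle+\langle Fv,F\partial v\rangle,\\
\partial\beta&=|F'v|^2+\langle F\partial v,F'v\rangle+\langle Fv,F'\bar\partial v\rangle.
\end{align*}
Integrating the first identity gives $|\iint\beta|\le I$. Integration by parts then gives $|\iint y\,\partial\beta|\le I/2$. Multiplying the second identity by $y$ and integrating, we obtain
\[
\|yF'u\|^2=\iint y|F'v|^2\,dx\,dy\le I/2+I/2.
\]
The second assertion follows from \eqref{form}, since $|\nabla(Fv)|\le|\nabla v|+\sqrt2\,|F'v|$.
\end{proof}

Put $r_k=2^{-4^k}$ for $k\ge1$. Let $E_0$ be the spectral projection of $A$ for $(r_1,\infty)$, and let $E_k$ be the one for $(r_{k+1},r_k]$. Then $\sum_kE_k$ is the identity, and infinitely many $E_k$ are non-zero. Fix $0<s\le1$ and set
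\[
\Lambda=\sum_{k\ge0}e^{sk}E_k,\qquad\mathcal K=\dom\Lambda.
\]
The operator $\Lambda$ is unbounded, so $\mathcal K\ne L^2$. It commutes with $\rho$ and with complex conjugation.

\begin{lemma}\label{mult}
There is an absolute constant $c_0$ with the following property. If $F:\D\to M_d(\C)$ is bounded and either holomorphic or anti-holomorphic, then $F$ preserves $\mathcal K\otimes\C^d$ and
\[
\|\Lambda Fu\|\le(1+c_0s)\|F\|_\infty\|\Lambda u\|.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is holomorphic and $\|F\|_\infty\le1$. For $k\ge j+2$, Lemma \ref{key} gives
\[
\|E_jFE_k\|\le r_{j+1}^{-1}\|AFE_k\|\le3r_k^{1/2}/r_{k-1}=3r_{k-1}.
\]
Taking the adjoint and the complex conjugate, $\|E_kFE_j\|=\|E_jF^{\rm t}E_k\|$, where $F^{\rm t}$ is the transpose. So this norm obeys the same bound. Now consider
\[
Z=\sum_{j\ne k}(e^{s(j-k)}-1)E_jFE_k.
\]
Each of the two diagonals $j-k=\pm1$ has norm at most $2s$. Among the other terms, at most $2k$ have larger index $k$, and each of these has norm at most $3ske^kr_{k-1}$. Hence $\|Z\|\le c_0s$ with $c_0=4+6\sum_{k\ge2}k^2e^kr_{k-1}<\infty$.

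For $u\in\mathcal K\otimes\C^d$ and all $j$ we have $e^{sj}E_jFu=E_j(F+Z)\Lambda u$. Thus $\Lambda Fu=(F+Z)\Lambda u$, and the estimate follows.
\end{proof}

\section{A family of uniformly bounded representations}

For a finite non-empty set $S\subset\R$, define a Hilbert space by
\[
\hl_S=\bigcap_{\tau\in S}y^{i\tau}\mathcal K,\qquad\|u\|_S^2=\sum_{\tau\in S}\|\Lambda y^{-i\tau}u\|^2,
\]
and let $T_S$ be multiplication by $z$ on $\hl_S$. Renorming a regular representation by means of a distinguished direction is in the spirit of the construction of Pytlik and Szwarc \cite{PS} on trees.

The inclusion $\hl_S\subset L^2$ is contractive. So a bounded sequence in $\hl_S$ which converges in $L^2$ converges weakly in $\hl_S$. With $(Ju)(z)=\overline{u(\bar z)}$, we have
\begin{equation}\label{sym}
y^{i\omega}\hl_S=\hl_{S+\omega}\quad(\omega\in\R),\qquad J\hl_S=\hl_{-S},
\end{equation}
because $J$ commutes with $A$ and $Jy^{i\tau}=y^{-i\tau}J$.

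\begin{proposition}\label{ub}
The action of $H^\infty(\D)$ on $\hl_S$ by multiplication has completely bounded norm at most $1+c_0s$. The restriction of $\rho$ to $\hl_S$ is a strongly continuous representation such that $\rho(\varphi)^{-1}T_S\rho(\varphi)=\varphi(T_S)$ and
\[
\|\rho(\varphi)\|\le(1+c_0s)^2\max_{\tau\in S}e^{\pi|\tau|},\qquad\varphi\in\mb.
\]
\end{proposition}

\begin{proof}
The first statement is immediate from Lemma \ref{mult}. It shows that $\sigma(T_S)\subseteq\bar\D$ and that $\varphi(T_S)$ is multiplication by $\varphi$.

Write $\varphi$ as $\zeta\mapsto(a\zeta+b)/(c\zeta+d)$ with real coefficients and $ad-bc=1$. Then $y\circ\varphi=y|c\zeta+d|^{-2}$. The holomorphic function $f=(c\zeta+d)^{i\tau}$ satisfies $\|f\|_\infty\|1/f\|_\infty\le e^{\pi|\tau|}$, and
\[
y^{-i\tau}\rho(\varphi)u=\rho(\varphi)\big((f/\bar f)\,y^{-i\tau}u\big).
\]
Since $\rho(\varphi)$ commutes with $\Lambda$, two applications of Lemma \ref{mult} give the bound. The intertwining relation is clear. Being bounded on $\hl_S$ and continuous on $L^2$, the representation is weakly continuous on $\hl_S$. For a locally compact group, this implies strong continuity.
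\end{proof}

The next lemma supplies many elements of these spaces.

\begin{lemma}\label{large}
{\rm(i)} Multiplication by $1-|z|^2$ maps $L^2$ boundedly onto a dense subspace of $\hl_S$.

{\rm(ii)} If $S_1\cap\dots\cap S_l=\emptyset$, then $\hl_{S_1}+\dots+\hl_{S_l}=L^2$.
\end{lemma}

\begin{proof}
(i) Lemma \ref{key} with $F=z$ gives $\|E_k(1-|z|^2)\|=\|(1-|z|^2)E_k\|\le2r_k^{1/2}$ for $k\geq1$. This proves boundedness. For $u\in\hl_S$, the functions $u-z^m\bar z^mu$ lie in $(1-|z|^2)L^2$. They are bounded in $\hl_S$ by Lemma \ref{mult} and converge to $u$ in $L^2$, hence weakly in $\hl_S$.

(ii) Partition $\R$ into Borel sets $\Omega_j$ with $\operatorname{dist}(\Omega_j,S_j)>0$. It suffices to show that each $u$ in the spectral subspace of $D$ for $\Omega_j$ belongs to $\hl_{S_j}$. Let $\tau\in S_j$. By \eqref{D}, the spectral support of $y^{-i\tau}u$ stays away from $0$. So $y^{-i\tau}u=Dw$ for some $w\in\dom D$. By \eqref{D} again, $\|E_kDw\|\le\|DE_k\|\|w\|\le r_k\|w\|$ for $k\ge1$. Thus $y^{-i\tau}u\in\mathcal K$.
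\end{proof}

\begin{lemma}\label{comm}
Every bounded $X:\hl_{S'}\to\hl_S$ with $XT_{S'}=T_SX$ is multiplication by a function $h$, and $\|h\|_\infty\le C\|X\|$ with $C$ independent of $X$.
\end{lemma}

\begin{proof}
The operator $u\mapsto X((1-|z|^2)u)$ is bounded on $L^2$. It commutes with multiplication by $z$, a normal operator of multiplicity one, so it is a multiplication. Thus $X$ is multiplication by a measurable function $h$ on $(1-|z|^2)L^2$. The same holds on $\hl_{S'}$, by density and passage to almost everywhere convergent subsequences.

By Lemma \ref{large}(i) and Proposition \ref{ub}, there is a constant $C$ such that $\|u\|_{S'}\le C\|u\|$ whenever $u\in L^2$ is supported in a M\"obius image of $\{|z|\le\frac12\}$. For these $u$ we get $\|hu\|\le C\|X\|\|u\|$, which bounds $h$.
\end{proof}

A multiplier can translate the set $S$, by \eqref{sym}. The following lemma shows that it cannot rearrange it in any other way.

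\begin{lemma}\label{rigid}
If $h,1/h\in L^\infty$ and $h\hl_{S'}\subseteq\hl_S$, then $S'$ contains a translate of $S$.
\end{lemma}

\begin{proof}
Otherwise $\bigcap_{\tau\in S}(S'-\tau)=\emptyset$. For $\tau\in S$ we have $h\hl_{S'-\tau}\subseteq y^{-i\tau}\hl_S\subseteq\mathcal K$. Lemma \ref{large}(ii) now gives $L^2=hL^2\subseteq\mathcal K$, which is false.
\end{proof}

\section{A contraction with a uniformly bounded representation and no homogeneous operator in its similarity class}

We show that similarity of $T_S$ to a homogeneous operator forces $S$ to be symmetric about a point. Two standard facts are needed, and we include their proofs.

\begin{lemma}\label{vn}
The only M\"obius invariant von Neumann subalgebras of $L^\infty(\D)$ are $\C$ and $L^\infty(\D)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be such an algebra. Convolution over $\mb$ shows that its continuous members are weak$^*$ dense in it. If they separate points, then countably many of them do. These generate the Borel sets, so $\mathcal A=L^\infty$. Otherwise they all agree at some two points, at hyperbolic distance $r>0$. By invariance they agree at any two points at distance $r$. So they are constant, and $\mathcal A=\C$.
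\end{proof}

For $\kappa\in\R$, define a unitary representation of $G$ on $L^2$ by $\rho_\kappa(g^{-1})u=e^{i\kappa\arg g'}(u\circ g)$. Here $\arg g'(z)$ is continuous on $G\times\D$ and vanishes when $g$ is the identity. The second fact is a form of Gelfand's trick.

\begin{lemma}\label{gelfand}
A bounded self-adjoint operator $Q$ commuting with $\rho_\kappa$ commutes with $J$.
\end{lemma}

\begin{proof}
An operator with kernel $b$ commutes with $\rho_\kappa$ exactly when
\[
e^{i\kappa\arg g'(z)}\,b(gz,gw)\,e^{-i\kappa\arg g'(w)}=b(z,w),\qquad g\in G.
\]
The unimodular Hermitian kernel $b_0(z,w)=e^{-2i\kappa\arg(1-z\bar w)}$ has this property, and $\overline{b_0(\bar z,\bar w)}=b_0(z,w)$. Restrict $b_0$ to pairs at hyperbolic distance less than $r$, and divide it by the measure of a hyperbolic disc of radius $r$. The resulting kernel $R_r$ defines a self-adjoint contraction commuting with $\rho_\kappa$, and $R_r\to I$ strongly as $r\to0$.

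The operator $R_rQR_r$ commutes with $\rho_\kappa$ and has the continuous Hermitian kernel $b(z,w)=\langle QR_r(\cdot,w),R_r(\cdot,z)\rangle$. So $b/b_0$ is M\"obius invariant, and hence a function of the distance. Being Hermitian, it is real. Therefore $\overline{b(\bar z,\bar w)}=b(z,w)$, which says that $R_rQR_r$ commutes with $J$. Now let $r\to0$.
\end{proof}

\begin{proposition}\label{obstruction}
If $T_S$ is similar to a homogeneous operator, then $-S$ is a translate of $S$.
\end{proposition}

\begin{proof}
Give $\hl_S$ an equivalent inner product in which $T_S$ is homogeneous. Let $\iota:\hl_S\to L^2$ be the inclusion, and put $Q=\iota\iota^*$. By polar decomposition, $\ran Q^{1/2}=\hl_S$.

Let $U$ be a unitary $\varphi$-intertwiner. Then $U\rho(\varphi)^{-1}$ and its inverse commute with $T_S$. By Lemma \ref{comm} and Proposition \ref{ub},
\begin{equation}\label{U}
U=h\rho(\varphi),\qquad C^{-1}\le|h|\le C,
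\end{equation}
with $C$ independent of $U$ and $\varphi$. This formula extends $U$ to an invertible operator $\tilde U$ on $L^2$. From $\tilde U\iota=\iota U$ we get
\begin{equation}\label{Q}
\tilde UQ\tilde U^*=Q.
\end{equation}

\textbf{Claim}: $T_S$ is irreducible.

Consider the von Neumann algebra $\mathcal A=\{f\in L^\infty:fQ=Qf\}$. For $f\in\mathcal A$, \eqref{Q} gives
\[
(f\circ\varphi^{-1})Q=\tilde UfQ\tilde U^*=\tilde UQf\tilde U^*=Q(f\circ\varphi^{-1}).
\]
So $\mathcal A$ is M\"obius invariant. If $\mathcal A=L^\infty$, then every $y^{i\omega}$ commutes with $Q^{1/2}$, and $\hl_{S+\omega}=\hl_S$. For large $\omega$, Lemma \ref{large}(ii) then gives $\hl_S=L^2$, contrary to $\mathcal K\ne L^2$. Hence $\mathcal A=\C$ by Lemma \ref{vn}.

A unitary commuting with $T_S$ is multiplication by some $h$. Applying \eqref{U} to its powers shows that $|h|=1$. Then \eqref{Q} gives $h\in\mathcal A$, so $h$ is constant. This proves the claim.

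\medskip
The unitary intertwiners of an irreducible homogeneous operator can be chosen to form a Borel projective representation of $\mb$ \cite[Theorem 2.2]{BM2}. Every such representation lifts to a strongly continuous unitary representation of $G$ \cite{Ba}. We thus obtain a representation $U(g)=h_g\rho(g)$ of $G$ satisfying \eqref{U} and \eqref{Q}. We put it in standard form by Mackey's argument for cocycles of transitive actions.

The function $u_0=(1-|z|^2)^2$ lies in $\hl_S$, and $h_g=U(g)u_0/\rho(g)u_0$. So $h_g(z)$ has a jointly Borel version satisfying the bounds in \eqref{U} everywhere. Let $K\cong\R$ be the stabilizer of $0$ in $G$, and regard each $h_g$ as a right $K$-invariant function on $G$. For almost all $(g,g_1,g_0)$,
\[
h_{gg_1}(gg_1g_0)=h_g(gg_1g_0)\,h_{g_1}(g_1g_0).
\]
Fix $g_0$ for which this holds for almost all $(g,g_1)$, and set $\gamma_0(g_1g_0)=h_{g_1}(g_1g_0)$. Then $C^{-1}\le|\gamma_0|\le C$, and
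\[
h_g(a)=\gamma_0(a)/\gamma_0(g^{-1}a)\quad\text{for almost all }(g,a)\in G\times G.
\]
For $k\in K$, the function $\gamma_0(ak)/\gamma_0(a)$ is therefore invariant under left translations. So it is almost everywhere a constant $\chi(k)$. Now $\chi$ is a bounded measurable character, and so $\chi(k)=e^{-i\kappa\arg k'(0)}$ for some $\kappa\in\R$. It follows that $\gamma_0(a)=\gamma(a(0))e^{-i\kappa\arg a'(0)}$ almost everywhere, where $\gamma,1/\gamma\in L^\infty(\D)$. By the chain rule,
\[
\tilde U(g)=\gamma\,\rho_\kappa(g)\,\gamma^{-1}\quad\text{for almost all }g.
\]

By \eqref{Q}, the positive operator $Q_1=(\gamma^{-1}\iota)(\gamma^{-1}\iota)^*$ commutes with $\rho_\kappa(g)$ for almost all $g$, and hence for all $g$. By Lemma \ref{gelfand}, $J$ preserves $\ran Q_1^{1/2}=\gamma^{-1}\hl_S$. In view of \eqref{sym}, this means that
\[
(\gamma/J\gamma)\,\hl_{-S}=\hl_S.
\]
Lemma \ref{rigid} completes the proof, since $S$ and $-S$ have the same number of elements.
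\end{proof}

We can now answer Questions \ref{q1} and \ref{q2}.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a continuum of pairwise non-similar contractions $T$, each with the following properties.
\begin{itemize}
\item[\rm(i)] There is a strongly continuous representation $\Gamma$ of $\mb$ such that
\[
\varphi(T)=\Gamma(\varphi)^{-1}T\,\Gamma(\varphi),\qquad\|\Gamma(\varphi)\|\le1+\varepsilon,\qquad\varphi\in\mb.
\]
\item[\rm(ii)] $T$ is not similar to any homogeneous operator.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $s\in(0,1]$ with $(1+c_0s)^3e^{3\pi s}\le1+\varepsilon$. For $0<t\le s$, let $S_t=\{0,t,3t\}$.

By Paulsen's theorem \cite[Theorem 9.1]{Pa}, a unital completely bounded homomorphism $\Theta$ of an operator algebra becomes completely contractive after conjugation by some $X$ with $\|X\|\|X^{-1}\|=\|\Theta\|_{cb}$. So Proposition \ref{ub} provides $X$ with $\|X\|\|X^{-1}\|\le1+c_0s$ such that $T=XT_{S_t}X^{-1}$ is a contraction. The same proposition shows that $\Gamma=X\rho X^{-1}$ satisfies (i).

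The successive gaps of $S_t$ are $t,2t$, while those of $-S_t$ are $2t,t$. Hence (ii) follows from Proposition \ref{obstruction}. Finally, if $T_{S_t}$ and $T_{S_{t'}}$ are similar, then $S_{t'}$ is a translate of $S_t$ by Lemmas \ref{comm} and \ref{rigid}. This forces $t=t'$.
\end{proof}

\section{Concluding remarks and open questions}

Let $T$ and $\Gamma$ be as in Theorem \ref{main}. The contraction $\int^\oplus\varphi(T)\,d\varphi$, formed with Haar measure on $\mb$, is homogeneous, with left translations as intertwiners. It is similar to $T\otimes I_{\ell^2}$ through $\int^\oplus\Gamma(\varphi)\,d\varphi$. Thus an infinite multiple of $T$ is similar to a homogeneous operator although $T$ is not. In particular, no condition on the norms of scalar or matrix valued functions of an operator, added to (i), can characterize similarity to a homogeneous operator.

Our results do not decide Question \ref{q1} within $B_1(\D)$. We also do not know whether the contraction in Theorem \ref{main} can be chosen subnormal, as the one in Theorem \ref{log} is.

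\begin{thebibliography}{99}
\bibitem{AM} A. Aleman and A. Mas, \emph{Weighted conformal invariance of Banach spaces of analytic functions}, J. Funct. Anal. \textbf{280} (2021), 108946.
\bibitem{BM1} B. Bagchi and G. Misra, \emph{Homogeneous operators and projective representations of the M\"obius group: a survey}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001), 415--437.
\bibitem{BM2} B. Bagchi and G. Misra, \emph{The homogeneous shifts}, J. Funct. Anal. \textbf{204} (2003), 293--319.
\bibitem{Ba} V. Bargmann, \emph{On unitary ray representations of continuous groups}, Ann. of Math. \textbf{59} (1954), 1--46.
\bibitem{CM} D. N. Clark and G. Misra, \emph{On homogeneous contractions and unitary representations of $SU(1,1)$}, J. Operator Theory \textbf{30} (1993), 109--122.
\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.
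\bibitem{EM} L. Ehrenpreis and F. I. Mautner, \emph{Uniformly bounded representations of groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 231--233.
\bibitem{Gh} S. Ghara, \emph{The orbit of a bounded operator under the M\"obius group modulo similarity equivalence}, Israel J. Math. \textbf{238} (2020), 167--207; arXiv:1811.05428.
\bibitem{GKT} S. Ghara, S. Kumar and S. Trivedi, \emph{Weakly $\mathcal U(d)$-homogeneous commuting tuple of bounded operators}, arXiv:2512.08649.
\bibitem{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949), 507--558.
\bibitem{JY} S. Ji and Z. Yao, \emph{The Douglas property for Cowen--Douglas operators}, arXiv:2612.05886.
\bibitem{KM} A. Kor\'anyi and G. Misra, \emph{A classification of homogeneous operators in the Cowen--Douglas class}, Adv. Math. \textbf{226} (2011), 5338--5360.
\bibitem{KS} R. A. Kunze and E. M. Stein, \emph{Uniformly bounded representations and harmonic analysis of the $2\times2$ real unimodular group}, Amer. J. Math. \textbf{82} (1960), 1--62.
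\bibitem{Pa} V. I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.
\bibitem{PS} T. Pytlik and R. Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. \textbf{157} (1986), 287--309.
\end{thebibliography}

\end{document}
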